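\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\id}{id}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\title[Uniform approximation of the IDS: an elementary proof]{An elementary proof of the uniform approximation of the integrated density of states for long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

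\begin{abstract}
We give a short proof of Schwarzenberger's theorem that the normalised eigenvalue counting functions of long-range percolation Laplacians on amenable groups converge almost surely, uniformly in the energy. It uses only the min-max principle and a fourth moment. The F\o lner sequence need not be tempered, and one further lemma removes the tiling assumption as well.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the Laplacian $\Delta_\omega$ of a long-range percolation graph on a finitely generated amenable group $G$. Any two elements $x,y\in G$ are joined, independently of all other pairs, with probability $p(xy^{-1})$, where $p$ is symmetric and summable. In general neither the degrees nor the lengths of the edges are bounded.

For a finite set $Q\subset G$ let $F_\omega(Q)$ be the eigenvalue counting function of the restriction of $\Delta_\omega$ to $Q$. Schwarzenberger \cite[Theorem 5.3]{S} proved that along a strictly increasing, tempered F\o lner sequence of monotiles the functions $F_\omega(Q_j)/|Q_j|$ almost surely converge uniformly. He also showed that their limit, the \emph{integrated density of states} (IDS), is the uniform limit of the functions $N_{Q_n}$. Here $N_Q$ is the expected normalised counting function of the subgraph induced on $Q$. Our aim is to obtain both statements from first principles.

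The paper is arranged as follows. Section 2 fixes the setting. Section 3 contains the probabilistic input, a strong law for sums of independent indicator variables. Section 4 contains the spectral input: deleting an edge changes a counting function by at most one. In Section 5 these two facts are combined to give the following result, see Theorem \ref{thm:main}.

\begin{Theorem*}
Let $(Q_j)$ be a strictly increasing F\o lner sequence of monotiles. There is a non-random distribution function $N$ such that
\[
 \left\Vert \frac{F_\omega(Q_j)}{|Q_j|}-N\right\Vert_\infty\to0\quad\text{almost surely},
 \qquad\text{and}\qquad
 \Vert N_{Q_n}-N\Vert_\infty\le\beta(Q_n)\to0,
\]
where $|Q|\beta(Q)$ is the expected number of edges leaving $Q$.
\end{Theorem*}

This is the theorem of \cite{S}, without temperedness and with an error bound. Section 6 is a supplement, in which we prove that both limits persist if the sets $Q_j$ do not tile.

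Let us relate the argument to earlier work. The scheme of comparing a large set with tiles by a rank estimate, and concluding by a Cauchy argument, comes from the Banach space valued ergodic theorems of \cite{LS,LMV,LSV}. A related use of the deletion of edges in graphs of bounded degree appears in \cite{E}. The independence of distant tiles is exploited, through Glivenko--Cantelli theory, in \cite{SSV17,SSV18}. General amenable groups are reached in \cite{PS,SSV18} by Ornstein--Weiss quasi-tilings. The operators in these papers have finite range.

The closest work is \cite{S} itself, which adapts the scheme to infinite range. There the edges longer than some $R$ are controlled by a Bernstein inequality, the tiles are shrunk by $R$, and a weak additivity property is established with high probability. An average over shifted tilings then leads to frequencies of subgraphs, which exist by the pointwise ergodic theorem of Lindenstrauss \cite{Li}. Finally $R$ is coupled to the size of the tiles.

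A second proof is due to Ayadi, Schwarzenberger and Veseli\'c \cite{ASV}. They obtain weak convergence from the theory of unbounded ergodic operators and then control the jumps of the IDS, combining ideas of \cite{LV} and \cite{S}. This also covers random weights and gives a trace formula, neither of which is considered here. The proof is written for $\ZZ^d$. As explained in \cite[Section 2]{ASV}, it is extended to amenable groups in \cite{Sth}, without tilings but again by means of \cite{Li}. We also mention that weak convergence is obtained without an ergodic theorem, for sofic approximations, in \cite{SS}, and that for integer matrices one can pass from weak to uniform convergence by the arithmetical method of L\"uck \cite{Lu,ATV}.

In summary, our tools are classical, and the saving comes from two choices. Firstly, we never look at the length of an edge. We delete all edges which are not inside a tile; their number is a sum of independent indicators with a small mean. Secondly, we keep a single tiling fixed. The number of tiles with a given spectrum is then a sum of independent indicators too. One fourth moment bound handles both numbers. Thus no truncation, large deviation estimate or ergodic theorem is needed. Nor do we need weak convergence, an analysis of jumps, or any spectral theory in infinite dimensions.

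\section{The model}

Let $G$ be a finitely generated amenable group with unit $\id$, and let $\cF(G)$ be the set of its non-empty finite subsets. A sequence $(Q_j)$ in $\cF(G)$ is a \emph{F\o lner sequence} if $|gQ_j\setminus Q_j|=o(|Q_j|)$ for every $g\in G$. It suffices to require this for a symmetric set of generators, since $|ghQ\setminus Q|\le|gQ\setminus Q|+|hQ\setminus Q|$. For a F\o lner sequence and any $B\in\cF(G)$ we have
\begin{equation}\label{eq:folner}
 |\{x\in Q_j\mid Bx\not\subset Q_j\}|\le\sum_{g\in B}|gQ_j\setminus Q_j|=o(|Q_j|).
\end{equation}
The sequence is \emph{strictly increasing} if $|Q_{j+1}|>|Q_j|$ for all $j$, in which case $|Q_j|\ge j$. A set $K\in\cF(G)$ is a \emph{monotile} if $G$ can be partitioned into sets of the form $Kt$ with $t\in G$.

Fix $p:G\to[0,1]$ with $p(g)=p(g^{-1})$ and $\Vert p\Vert_1=\sum_gp(g)<\infty$. An \emph{edge} is a set $[x,y]$ of two distinct elements of $G$. The edges are declared \emph{open} independently, $[x,y]$ with probability $p(xy^{-1})$. The open edges form a graph $\Gamma_\omega=(G,E_\omega)$, whose law is invariant under right translations. Each vertex has expected degree at most $\Vert p\Vert_1$, so after discarding a null set we may assume that all degrees are finite.

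For $Q\in\cF(G)$ the expected number of open edges leaving $Q$, per vertex, is
\begin{equation}\label{eq:beta}
 \beta(Q):=\frac1{|Q|}\sum_{x\in Q}\sum_{y\notin Q}p(yx^{-1})
 =\sum_{g\in G}p(g)\frac{|gQ\setminus Q|}{|Q|}.
\end{equation}
Clearly $\beta(Qt)=\beta(Q)\le\Vert p\Vert_1$. By dominated convergence, $\beta(Q_j)\to0$ along every F\o lner sequence.

We write $\Gamma_\omega[Q]$ for the subgraph induced on $Q$, and $\cS(Q)$ for the finite set of all graphs with vertex set $Q$. For $S=(Q,E_S)\in\cS(Q)$ we put
\[
 \nu_S:=\PP(\Gamma_\omega[Q]=S)
 =\prod_{[x,y]\in E_S}p(xy^{-1})\prod_{[x,y]\subset Q,\ [x,y]\notin E_S}\bigl(1-p(xy^{-1})\bigr).
\]
This is also the frequency of $S$ in $\Gamma_\omega$, see Remark \ref{rem:freq}.

\section{Law of large numbers}

The following lemma is Cantelli's fourth moment argument. It assumes nothing about the joint distribution of the $X_j$ for different $j$.

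\begin{Lemma}\label{lem:lln}
Let $(Q_j)$ be strictly increasing and $c\geq 0$. For each $j$ let $X_j$ be a finite or countable sum of independent $\{0,1\}$-valued random variables, with $\EE X_j\le c|Q_j|$. Then $X_j-\EE X_j=o(|Q_j|)$ almost surely.
\end{Lemma}

\begin{proof}
Let $X=\sum_kI_k$ be such a sum, with mean $\mu<\infty$, and put $\xi_k=I_k-\EE I_k$. Then $\EE\xi_k^4\le\EE\xi_k^2\le\EE I_k$. If the sum is finite, independence and $\EE\xi_k=0$ give
\[
 \EE(X-\mu)^4=\sum_k\EE\xi_k^4+3\sum_{k\ne l}\EE\xi_k^2\,\EE\xi_l^2\le\mu+3\mu^2.
\]
By Fatou's lemma the bound holds for infinite sums too. As $|Q_j|\ge j$, we obtain
\[
 \EE\sum_j\left(\frac{X_j-\EE X_j}{|Q_j|}\right)^4\le\sum_j\frac{c+3c^2}{j^2}<\infty.
\]
So the series on the left converges almost surely, and its terms tend to zero.
\end{proof}

The next consequence is used only in Remark \ref{rem:freq} and in Section 6.

\begin{Corollary}\label{cor:lln}
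Let $(Q_j)$ be strictly increasing and $D\in\cF(G)$. Let $I_x$, $x\in G$, be $\{0,1\}$-valued random variables with common mean $q$. Assume that every subfamily for which the sets $Dx$ are pairwise disjoint is independent. Then $|Q_j|^{-1}\sum_{x\in Q_j}I_x\to q$ almost surely.
\end{Corollary}

\begin{proof}
The set $Dx$ meets $Dy$ only if $y\in D^{-1}Dx$, hence for fewer than $|D|^2$ elements $y\ne x$. So we can colour $G$ greedily with $|D|^2$ colours such that the sets $Dx$ are pairwise disjoint within each colour. Apply Lemma \ref{lem:lln} to each colour and add.
\end{proof}

\section{Counting eigenvalues}

Let $\cB(\RR)$ be the Banach space of bounded right-continuous functions on $\RR$ with the supremum norm $\Vert\cdot\Vert$. For a real symmetric matrix $A$ we define $n(A)\in\cB(\RR)$ by letting $n(A)(\lambda)$ be the number of eigenvalues of $A$ in $(-\infty,\lambda]$, with multiplicity. By the min-max principle, $n(A)(\lambda)$ is the largest dimension of a subspace on which $\langle u,Au\rangle\le\lambda\langle u,u\rangle$.

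On finitely supported functions the Laplacian of $\Gamma_\omega$ acts by
\[
 \Delta_\omega f(x)=\sum_{y:\,[x,y]\in E_\omega}\bigl(f(x)-f(y)\bigr).
\]
The Laplacian $\Delta_S$ of a finite graph $S$ is defined in the same way. For $Q\in\cF(G)$ the restriction $\Delta_\omega[Q]$ is the matrix $(\langle\delta_x,\Delta_\omega\delta_y\rangle)_{x,y\in Q}$. Its diagonal contains the degrees in the whole graph $\Gamma_\omega$. For an edge $e=[x,y]$ let $v_e$ be the restriction of $\delta_x-\delta_y$ to $Q$, with either choice of sign. Comparing entries, we see that
\begin{equation}\label{eq:rankone}
 \Delta_\omega[Q]=\sum_{e\in E_\omega,\ e\cap Q\ne\emptyset}v_ev_e^{\top}.
\end{equation}
As in \cite{S} we set
\[
 F_\omega(Q):=n(\Delta_\omega[Q])\qquad\text{and}\qquad\tilde F(S):=n(\Delta_S).
\]

\begin{Lemma}\label{lem:cut}
Let $C_1,\dots,C_k$ be disjoint non-empty subsets of $Q\in\cF(G)$ which cover all but $r$ points of $Q$. Let $Z$ be the number of open edges which meet $Q$ and are contained in no $C_i$. Then
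\[
 \Bigl\Vert F_\omega(Q)-\sum_{i=1}^k\tilde F(\Gamma_\omega[C_i])\Bigr\Vert\le Z+r.
\]
\end{Lemma}

\begin{proof}
Let $A=\Delta_\omega[Q]$, and let $A'$ arise by omitting these $Z$ edges from \eqref{eq:rankone}. Then $A'$ is the direct sum of the matrices $\Delta_{\Gamma_\omega[C_i]}$ and an $r\times r$ zero matrix. So $n(A')$ differs from $\sum_i\tilde F(\Gamma_\omega[C_i])$ by at most $r$.

The matrices $A$ and $A'$ agree on the orthogonal complement of the omitted vectors $v_e$. Intersecting a subspace with this complement lowers its dimension by at most $Z$. Hence the min-max principle gives both $n(A')\ge n(A)-Z$ and $n(A)\ge n(A')-Z$.
\end{proof}

\section{Uniform approximation}

For $Q\in\cF(G)$ we define
\[
 N_Q:=\sum_{S\in\cS(Q)}\nu_S\frac{\tilde F(S)}{|Q|}=\frac{\EE\,\tilde F(\Gamma_\omega[Q])}{|Q|}.
\]
This is the distribution function of a probability measure, and $N_{Qt}=N_Q$ for all $t\in G$.

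\begin{Theorem}\label{thm:main}
Let $(Q_j)$ be a strictly increasing F\o lner sequence of monotiles in $G$. Then the limits
\begin{equation}\label{eq:main}
 N:=\lim_{n\to\infty}\sum_{S\in\cS(Q_n)}\nu_S\frac{\tilde F(S)}{|Q_n|}
 =\lim_{j\to\infty}\frac{F_\omega(Q_j)}{|Q_j|}
\end{equation}
exist in $\cB(\RR)$ and agree almost surely. Moreover, $N$ is a distribution function and $\Vert N_{Q_n}-N\Vert\le\beta(Q_n)$ for all $n$.
\end{Theorem}

We deduce the theorem from a lemma on partitions into bounded cells.

\begin{Lemma}\label{lem:key}
Let $(Q_j)$ be a strictly increasing F\o lner sequence and $B\in\cF(G)$. Fix a partition of $G$, not depending on $\omega$, in which the cell $C_x$ containing $x$ satisfies $C_x\subset Bx$ for all $x$. Let $\cP_j$ be the set of cells contained in $Q_j$. Then almost surely
\[
 \Bigl\Vert F_\omega(Q_j)-\sum_{x\in Q_j}N_{C_x}\Bigr\Vert\le\sum_{C\in\cP_j}|C|\beta(C)+o(|Q_j|).
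\]
\end{Lemma}

\begin{proof}
We apply Lemma \ref{lem:cut} to $Q_j$ and the cells in $\cP_j$. With the corresponding numbers $Z_j$ and $r_j$ it reads
\begin{equation}\label{eq:cut}
 \Vert F_\omega(Q_j)-H_j\Vert\le Z_j+r_j,\qquad\text{where}\quad H_j:=\sum_{C\in\cP_j}\tilde F(\Gamma_\omega[C]).
\end{equation}
By \eqref{eq:folner} we have $r_j=o(|Q_j|)$.

An edge counted by $Z_j$ leaves a cell of $\cP_j$ or contains one of the $r_j$ uncovered points. Therefore
\[
 \EE Z_j\le\sum_{C\in\cP_j}|C|\beta(C)+\Vert p\Vert_1r_j\le\Vert p\Vert_1|Q_j|.
\]
Since $Z_j$ counts the open edges in a non-random set of edges, Lemma \ref{lem:lln} applies. It shows that almost surely
\begin{equation}\label{eq:Z}
 Z_j\le\sum_{C\in\cP_j}|C|\beta(C)+o(|Q_j|).
\end{equation}

Up to isomorphism there are finitely many graphs with at most $|B|$ vertices. Let $f_1,\dots,f_m$ be the distinct values of $\tilde F$ on them. Then $H_j=\sum_{i=1}^mX_{ij}f_i$, where $X_{ij}$ is the number of cells $C\in\cP_j$ with $\tilde F(\Gamma_\omega[C])=f_i$. We have $X_{ij}\le|Q_j|$, and the graphs induced on disjoint cells are independent. So Lemma \ref{lem:lln} applies for each $i$, and almost surely
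\begin{equation}\label{eq:H}
 \Vert H_j-\EE H_j\Vert\le\sum_{i=1}^m|X_{ij}-\EE X_{ij}|\,\Vert f_i\Vert=o(|Q_j|).
\end{equation}
Finally, $\EE H_j=\sum_{C\in\cP_j}|C|N_C$ differs from $\sum_{x\in Q_j}N_{C_x}$ by at most $r_j$ in norm. Together with \eqref{eq:cut}, \eqref{eq:Z} and \eqref{eq:H} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $n$ and partition $G$ into translates $Q_nt$. If $x\in Q_nt$, then $Q_nt\subset Q_nQ_n^{-1}x$, so Lemma \ref{lem:key} applies with $B=Q_nQ_n^{-1}$. Every cell $C$ has $N_C=N_{Q_n}$ and $\beta(C)=\beta(Q_n)$. Hence almost surely
\begin{equation}\label{eq:limsup}
 \limsup_{j\to\infty}\left\Vert\frac{F_\omega(Q_j)}{|Q_j|}-N_{Q_n}\right\Vert\le\beta(Q_n).
\end{equation}
Almost every $\omega$ satisfies \eqref{eq:limsup} for all $n$ simultaneously. Using one such $\omega$ and the triangle inequality, we find
\[
 \Vert N_{Q_n}-N_{Q_m}\Vert\le\beta(Q_n)+\beta(Q_m)\qquad\text{for all }n,m.
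\]
As $\beta(Q_n)\to0$, the sequence $(N_{Q_n})$ has a limit $N\in\cB(\RR)$, and $\Vert N_{Q_n}-N\Vert\le\beta(Q_n)$. Being a uniform limit of distribution functions, $N$ is a distribution function. For every $\omega$ as above, \eqref{eq:limsup} now gives $\limsup_j\Vert F_\omega(Q_j)/|Q_j|-N\Vert\le2\beta(Q_n)$ for all $n$. Let $n\to\infty$.
\end{proof}

\begin{Remark}\label{rem:freq}
In \cite{S} the number $\nu_S$, for $S\in\cS(D)$, first appears as the frequency
\[
 \lim_{j\to\infty}\frac1{|Q_j|}\,|\{x\in G\mid Dx\subset Q_j,\ \Gamma_\omega[Dx]=Sx\}|,
\]
where $Sx$ is the right translate of $S$. No ergodic theorem is needed to see that this limit almost surely exists and equals our $\nu_S$. After translating $S$ we may assume $\id\in D$. By \eqref{eq:folner} the condition $Dx\subset Q_j$ may then be replaced by $x\in Q_j$, and Corollary \ref{cor:lln} applies to the indicators of the events $\{\Gamma_\omega[Dx]=Sx\}$.
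\end{Remark}

\section{F\o lner sets which do not tile}

Lemma \ref{lem:key} does not require the cells to be translates of one set. In this section we use this freedom to remove the tiling assumption.

\begin{Theorem}\label{thm:general}
For every strictly increasing F\o lner sequence $(Q_j)$ in $G$ the limits in \eqref{eq:main} exist in $\cB(\RR)$ and agree almost surely. The function $N$ does not depend on the sequence.
\end{Theorem}

The cells will be pieces of randomly ordered translates of a F\o lner set. Cutting an amenable group into finite pieces by random translates is an idea from invariant percolation \cite{BLPS}. The rule of the smallest label, and the estimate for it used below, are known as min-wise hashing \cite{B}.

\begin{Lemma}\label{lem:random}
For each $K\in\cF(G)$ there is a distribution function $M_K$ such that for every strictly increasing F\o lner sequence $(Q_j)$, almost surely,
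\[
 \limsup_{j\to\infty}\left\Vert\frac{F_\omega(Q_j)}{|Q_j|}-M_K\right\Vert\le2\beta(K).
\]
\end{Lemma}

\begin{proof}
On an auxiliary probability space with measure $\mathbf P$, give the elements of $G$ independent labels, uniformly distributed in $[0,1]$. They are almost surely distinct. Let $t(x)$ be the element of $K^{-1}x$ with the smallest label. The sets $C_x:=\{y\in G\mid t(y)=t(x)\}$ form a partition of $G$, and $C_x\subset Kt(x)\subset Bx$ with $B=KK^{-1}$. If the smallest label on $K^{-1}\cup K^{-1}g$ is attained in $K^{-1}\cap K^{-1}g$, then $t(g)=t(\id)$. Therefore
\begin{equation}\label{eq:hash}
 \mathbf P(g\notin C_{\id})\le\frac{|K^{-1}\mathbin{\triangle}K^{-1}g|}{|K|}=\frac{2|gK\setminus K|}{|K|}.
\end{equation}

Let $\Lambda$ run through the finitely many sets with $\id\in\Lambda\subset B$, and put
\[
 w_\Lambda:=\mathbf P(C_{\id}=\Lambda),\qquad M_K:=\sum_\Lambda w_\Lambda N_\Lambda.
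\]
The set $C_xx^{-1}$ is determined by the labels on $K^{-1}Bx$, and its law does not depend on $x$. By Corollary \ref{cor:lln} with $D=K^{-1}B$, we can thus fix a labelling such that for each $\Lambda$ the proportion of $x\in Q_j$ with $C_x=\Lambda x$ tends to $w_\Lambda$. For the resulting partition we have $|Q_j|^{-1}\sum_{x\in Q_j}N_{C_x}\to M_K$ in $\cB(\RR)$, and
\[
 \frac1{|Q_j|}\sum_{C\in\cP_j}|C|\beta(C)
 \le\frac1{|Q_j|}\sum_{x\in Q_j}\sum_{g\notin C_xx^{-1}}p(g)
 \longrightarrow\sum_\Lambda w_\Lambda\sum_{g\notin\Lambda}p(g)
 =\sum_{g\in G}p(g)\,\mathbf P(g\notin C_{\id}).
\]
By \eqref{eq:hash} and \eqref{eq:beta} the last sum is at most $2\beta(K)$. The claim follows from Lemma \ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix a F\o lner sequence $(K_n)$ once and for all. We repeat the proof of Theorem \ref{thm:main}, with Lemma \ref{lem:random} for $K=K_n$ in place of \eqref{eq:limsup}. This shows that $(M_{K_n})$ converges uniformly to a distribution function $N$, and that $F_\omega(Q_j)/|Q_j|\to N$ almost surely. The functions $M_{K_n}$, and hence $N$, do not depend on $(Q_j)$.

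For the other limit we apply Lemma \ref{lem:cut} with $k=1$ and $C_1=Q=Q_j$. Then $r=0$ and $\EE Z=|Q_j|\beta(Q_j)$, so
\[
 \Vert N_{Q_j}-N\Vert\le\beta(Q_j)+\EE\left\Vert\frac{F_\omega(Q_j)}{|Q_j|}-N\right\Vert.
\]
The norm on the right is at most one, and it is measurable because the supremum may be taken over rational energies. By dominated convergence the right hand side tends to zero.
\end{proof}

\end{document}
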